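\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hu}{\hat u}
\newcommand{\hy}{\hat y}
\newcommand{\hh}{\hat h}
\newcommand{\vt}{\vartheta}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}

\title{No slow roll anywhere on the resolved warped deformed conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $D3$-brane on the de Sitter deformed resolved warped deformed conifold is known to roll fast in the asymptotic region of the throat. We exclude sustained slow roll in the whole geometry, including its bottom, with no expansion in the Hubble scale $\Hb$, the fluxes or the radius. In every regular cohomogeneity-one solution of type IIB supergravity with $dS_4$ slices, the probe potential obeys $dV/d\Phi>\frac43\Hb^2\Phi$, where $\Phi$ is the canonical distance from the bottom. A stretch of the throat with $\eta\le\frac15$ therefore supports fewer than three e-folds. Whatever the value of $\eta$, the slow-roll e-fold integral is at most $\frac32\ln(\Phi_i/\Phi_f)+2$, and the coefficient $\frac32$ is optimal. Both bounds follow from a volume comparison inequality that remains valid when the fluxes are not imaginary self-dual.
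\end{abstract}

\section{Introduction}

Slow-roll inflation \cite{inf} needs a scalar field whose potential stays flat for about sixty e-folds. In string theory a natural candidate is the position of a space-filling $D3$-brane \cite{dt}, in particular one that moves down a warped throat \cite{kklmmt}. The brane feels no force on the warped deformed conifold \cite{ks}. It does feel one on the baryonic branch \cite{butti}, that is, on the resolved warped deformed conifold. Dymarsky, Klebanov and Seiberg (DKS) \cite{dks} found that this potential approaches a constant at large radius, and proposed to use it for inflation.

Buchel \cite{buchel} observed that the slices of an inflating throat are de Sitter spaces of curvature $12\Hb^2$. He solved the supergravity equations asymptotically and found, for the canonically normalized radial position $\Phi$,
\begin{equation}
\eta\equiv\frac1{3\Hb^2}\frac{d^2V}{d\Phi^2}=\frac23+\mathcal O(\Phi^{-2}\ln\Phi)\,,\qquad \Phi\to\infty\,.
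\label{old}
\end{equation}
This is the value for a conformally coupled scalar \cite{kklmmt,br}. Later work put the mass term in a general framework. The potential obeys an exact Poisson equation sourced by the four-dimensional curvature and by imaginary anti-self-dual flux \cite{gkp,beff,bdkkm}. Perturbations of a throat can be computed systematically around an imaginary self-dual background on a Calabi--Yau cone \cite{bdkkm,gms}. Nonlinear de Sitter deformations of the cascading geometry have been constructed numerically \cite{bgal,bchi}.

These results do not decide whether the DKS model can inflate at finite $\Phi$. The bottom of the throat was explicitly left open in \cite{buchel}. There is also an intermediate region to consider. The DKS potential is concave at large $\Phi$, while the curvature term is convex. For small $\Hb$ one therefore expects $\eta$ to pass through zero, and inflection points do support inflation in other brane models \cite{bdkm}. For the same reason one should not expect a positive lower bound on $\eta$ at every point.

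We bound the force instead. Let $\Phi$ be measured from the bottom of the throat. For every regular background of the class defined in section 2, and for every $\Phi>0$, we prove
\begin{equation}
\frac{dV}{d\Phi}>\frac43\,\Hb^2\,\Phi\,.
\label{force}
\end{equation}
For any $0<\Phi_f<\Phi_i$ we also prove
\begin{equation}
N\equiv\int_{\Phi_f}^{\Phi_i}\frac{3\Hb^2\,d\Phi}{dV/d\Phi}\ \le\ \frac32\ln\frac{\Phi_i}{\Phi_f}+2\,,
\label{efolds}
\end{equation}
where the coefficient $\frac32$ is optimal. A conformally coupled scalar, $V=\Hb^2\Phi^2$, has $N=\frac32\ln(\Phi_i/\Phi_f)$. So no choice of fluxes or of the baryonic branch parameter improves on it by more than two e-folds. Finally, if $\eta\le\delta$ on $[\Phi_f,\Phi_i]$ with $0<\delta<\frac49$, then \eqref{force} gives
\begin{equation}
N\le-\frac1\delta\ln\Bigl(1-\frac94\,\delta\Bigr)\,,
\label{nogo}
\end{equation}
which is less than $3$ for $\delta=\frac15$. The class of backgrounds contains every regular solution in the ansatz of \cite{buchel}. No ultraviolet boundary condition is imposed, so the bounds also apply to throats of finite length.

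The idea is as follows. The Poisson equation gives $\nabla^2V\ge12\Hb^2$ in the unwarped metric, for unit brane tension. If this metric had non-negative Ricci curvature, the Bishop--Gromov comparison argument \cite{petersen} would give $dV/d\Phi\ge2\Hb^2\Phi$. But its Ricci tensor contains a negative term proportional to $\Hb^2$ and a flux term of indefinite sign, and neither need be small. The point is that the flux which makes the curvature negative also increases the forces on a brane and on an anti-brane. We construct a quantity in which these effects cancel.

Comparison geometry has been applied to supergravity before. The Raychaudhuri equation was used in \cite{dhu} to constrain de Sitter compactifications. Bakry--\'Emery curvature bounds were used in \cite{dlt} to constrain Kaluza--Klein spectra. Isoperimetric inequalities control probe actions in asymptotically hyperbolic Einstein spaces \cite{wy,fr}. The curvature bounds in these works concern metrics other than the one on the $D3$-brane field space. We are not aware of an earlier bound of the type \eqref{force} or \eqref{efolds}.

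In section 2 we extract from the supergravity equations the relations that we need. In section 3 we discuss the bottom of the throat and derive the comparison inequality, together with a monotonicity formula. In section 4 we prove \eqref{force}--\eqref{nogo}. Section 5 contains our conclusions.

\section{De Sitter deformed warped throats}

We take the Einstein frame metric to be
\begin{equation}
ds_{10}^2=e^{2A(r)}\bigl(-dt^2+e^{2\Hb t}d\bar x^2\bigr)+dr^2+g_r\,,\qquad \Hb>0\,.
\label{metric}
\end{equation}
Here $g_r$ is a family of metrics on a compact five-manifold $X_5$, on which a compact group acts transitively. All fields are invariant under this group and under the de Sitter group, and there are no localized sources. For the conifold, $X_5=T^{1,1}$ and the group is $SU(2)\times SU(2)$.

The axio-dilaton is $\tau(r)$. The most general invariant fluxes are
\begin{equation}
G_3=F_3-\tau H_3=\sqrt{2\IM\tau}\,\bigl(dr\wedge\alpha+i\star_5\beta\bigr)\,,\qquad
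F_5=(1+\star_{10})\,q(r)\,{\rm vol}_5\,,
\end{equation}
where $\alpha$ and $\beta$ are invariant complex two-forms on $X_5$. We write $\langle\alpha,\beta\rangle=\frac12\alpha_{ij}\bar\beta^{ij}$, with indices raised by $g_r$. A dot denotes $d/dr$, and $k=\frac{d}{dr}\ln\sqrt{\det g_r}$.

As in \cite{br,buchel}, the brane is a probe and $\Hb$ is a constant parameter. The tension $T_3$ drops out of \eqref{force}--\eqref{nogo}, so we set it to one. The inflaton and its potential are then
\begin{equation}
d\Phi=e^A\,dr\,,\qquad V=e^{4A}-C_4\,,\qquad \dot C_4=q\,e^{4A}\,.
\label{probe}
\end{equation}
In the notation of \cite{buchel}, $e^A=c_1$, $q=K/(c_3^2c_4^2c_5)$, and our $dr$ is $c_2\,dr$.

We need only the Einstein equations and the five-form Bianchi identity,
\begin{equation}
\begin{split}
R_{MN}={}&\frac{\RE(\partial_M\tau\,\partial_N\bar\tau)}{2(\IM\tau)^2}
+\frac1{4\IM\tau}\Bigl(\RE\,G_{MPQ}\bar G_N{}^{PQ}-\frac1{12}g_{MN}G_{PQR}\bar G^{PQR}\Bigr)\\
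&+\frac1{96}F_{MPQRS}F_N{}^{PQRS}\,,\\
dF_5={}&\frac{i}{2\IM\tau}\,G_3\wedge\bar G_3\,.
\end{split}
\end{equation}
For the metric \eqref{metric},
\begin{equation}
R^\mu{}_\nu=\bigl(3\Hb^2e^{-2A}-\ddot A-\dot A(4\dot A+k)\bigr)\delta^\mu_\nu\,,\qquad
R_{rr}=-4(\ddot A+\dot A^2)-\dot k-{\rm tr}\,\mathcal K^2\,,
\end{equation}
where $\mathcal K=\frac12g_r^{-1}\dot g_r$ has trace $k$. The de Sitter components, the Bianchi identity and the combination $R_{rr}-R^t{}_t$ give, in turn,
\begin{align}
&4\ddot A+4\dot A(4\dot A+k)=12\Hb^2e^{-2A}+q^2+|\alpha|^2+|\beta|^2\,,\label{e1}\\
&\dot q+kq=2\RE\langle\alpha,\beta\rangle\,,\label{e2}\\
&3\ddot A+\dot k+\tfrac15k^2-k\dot A+3\Hb^2e^{-2A}+|\alpha|^2+\Pi=0\,.\label{e3}
\end{align}
Here $\Pi={\rm tr}\,\mathcal K^2-\frac15k^2+|\dot\tau|^2/2(\IM\tau)^2$ is non-negative.

From now on a prime denotes $d/d\Phi$. Define
\begin{equation}
\begin{gathered}
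u=e^{-A}(4\dot A-q)\,,\qquad w=e^{-A}(4\dot A+q)\,,\qquad \theta=e^{-A}(k+5\dot A)\,,\\
h=\Hb^2e^{-4A}\,,\qquad m=e^{-A}|\alpha-\beta|\,,\qquad p=e^{-A}|\alpha+\beta|\,.
\end{gathered}
\end{equation}
Then $V'=e^{4A}u$, and $e^{4A}w$ is the slope of the anti-brane potential $e^{4A}+C_4$. Also $\theta=\cA'/\cA$, where $\cA$ is the volume of $X_5$ in the unwarped metric $e^{2A}g_r$. The functions $m$ and $p$ are the norms of the two imaginary self-duality components of $G_3$.

The difference and the sum of \eqref{e1} and \eqref{e2}, together with $8A'=u+w$, give
\begin{align}
u'&=-\theta u+\tfrac12u(u-w)+12h+m^2\,,\label{ueq}\\
w'&=-\theta w+\tfrac12w(w-u)+12h+p^2\,,\label{weq}\\
h'&=-\tfrac12(u+w)\,h\,.\label{heq}
\end{align}
Adding half of \eqref{e1} to \eqref{e3} gives
\[
\theta'=-\tfrac15\theta^2-\tfrac12uw+3h+e^{-2A}\bigl(\tfrac12|\beta|^2-\tfrac12|\alpha|^2-\Pi\bigr)\,.
\]
Since $|\beta|^2-|\alpha|^2=\RE\langle\beta-\alpha,\beta+\alpha\rangle$, the Cauchy--Schwarz inequality implies
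\begin{equation}
\theta'\le-\tfrac15\theta^2-\tfrac12uw+3h+\tfrac12mp\,.
\label{theq}
\end{equation}
As a check, \eqref{ueq} and \eqref{theq} also follow from eqs.~(3.43) and (3.47) of \cite{beff}. Below we treat $m$ and $p$ as arbitrary functions, so the three-form and dilaton equations are never used.

It is convenient to measure the force by
\begin{equation}
y\equiv\frac{V'}{2\Hb^2}=\frac u{2h}\,,
\end{equation}
so that a conformally coupled scalar has $y=\Phi$. With $D\equiv uw$, eqs.~\eqref{ueq}--\eqref{heq} imply
\begin{equation}
\frac{y'}y=\frac6y+u-\theta+\frac{m^2}u\,,\qquad
\frac{D'}D=-2\theta+\frac{12h(u+w)}D+\frac{m^2}u+\frac{p^2}w\,.
\label{yD}
\end{equation}
We show in section 3.1 that $u$ and $w$ are positive, so these divisions are allowed. All of the relations above are invariant under a rescaling of $\Phi$, if $y$ scales as $\Phi$, the functions $u,w,\theta,m,p$ as $\Phi^{-1}$, and $h$ as $\Phi^{-2}$.

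\section{Global properties of the solution}

\subsection{IR region}

We call the background regular if it is smooth for $\Phi>0$ and ends at $r=\Phi=0$ in one of two ways.
\begin{itemize}
\item[(a)] \emph{A smooth tip.} A sphere $S^{n-1}\subset X_5$, with $2\le n\le6$, shrinks smoothly, and all fields are smooth there. Then $\Phi\theta\to n-1$ and $u,w=\mathcal O(\Phi)$. The geometry $dS_4\times R^3\times S^3$ of \cite{buchel} is the case $n=3$.
\item[(b)] \emph{A smooth horizon.} Here $e^A=\Hb r+\mathcal O(r^3)$, while $g_r$ stays non-degenerate and $k$ and $q$ stay bounded. Then $\Phi\simeq\frac12\Hb r^2$, so $\Phi\theta\to\frac52$, both $\Phi u$ and $\Phi w$ tend to $2$, and $y/\Phi\to4$. The chirally symmetric solutions of \cite{bgal} are of this type.
\end{itemize}

Equation \eqref{ueq} is the radial form of the Poisson equation of \cite{gkp,beff,bdkkm},
\begin{equation}
(\cA V')'=\cA\,\bigl[12\Hb^2+e^{4A}(u^2+m^2)\bigr]\,.
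\label{poisson}
\end{equation}
In both cases $\cA V'\to0$ as $\Phi\to0$. Hence $V'>0$ for all $\Phi>0$. The same argument applies to the anti-brane potential, and so
\begin{equation}
u>0\,,\qquad w>0\,.
\end{equation}

In case (a), the limit $\Phi\to0$ of \eqref{poisson} is $nV''(0)=12\Hb^2+e^{4A}m^2$. Thus $\eta(0)\ge4/n$, and in particular $\eta(0)\ge\frac43$ at the bottom of the conifold. This can be checked against the IR series of \cite{buchel}. Inserting that series into \eqref{probe} gives, in the notation used there,
\begin{equation}
\eta(0)=\frac43+\frac{2P^2}{3H_0^2\Hb^2}\biggl[3\Bigl(h_{1,2}-h_{2,2}-\frac1{6\omega_0^3}\Bigr)^2+\frac1{\omega_0^2}\Bigl(b_2-\frac{h_{1,0}}{2\omega_0}\Bigr)^2\biggr]\,.
\end{equation}

This local statement does not control the potential a finite distance away. For the global argument we need only that, in both cases,
\begin{equation}
\theta,\,u,\,w=\mathcal O(\Phi^{-1})\,,\qquad \liminf\,\frac y\Phi>0\qquad\text{as }\Phi\to0\,.
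\label{ir}
\end{equation}

\subsection{Comparison inequality}

Let $\sigma(\Phi)$ and $\nu(\Phi)$ be any positive $C^1$ functions on an interval. Define $x>0$, $z$ and $\cL$ by
\begin{equation}
x(2\sigma+x)=\tfrac14\nu^2D\,,\qquad z=\frac{2\sigma y}{2\sigma+x}\le y\,,\qquad
\cL=\sigma\ln z+x-\nu\theta\,.
\label{Ldef}
\end{equation}
We will find a lower bound on $\cL'$ that does not involve the fluxes.

Write $\cL=\sigma\ln y+F-\nu\theta$, with $F=x-\sigma\ln(1+x/2\sigma)$, and regard $F$ as a function of $\sigma$ and $\nu^2D$. Implicit differentiation of \eqref{Ldef} gives
\[
\frac{\partial F}{\partial\sigma}=-\ln\Bigl(1+\frac x{2\sigma}\Bigr)\,,\qquad
\frac{\partial F}{\partial\ln(\nu^2D)}=\frac x2\,.
\]
Therefore
\begin{equation}
\cL'=\sigma'\ln z+\sigma\,\frac{y'}y+x\Bigl(\frac{\nu'}\nu+\frac{D'}{2D}\Bigr)-\nu'\theta-\nu\theta'\,.
\end{equation}
Now insert \eqref{yD} and \eqref{theq}. The terms that contain three-form flux are
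\begin{equation}
\Bigl(\sigma+\frac x2\Bigr)\frac{m^2}u+\frac x2\,\frac{p^2}w-\frac\nu2\,mp
\ \ge\ \biggl(\sqrt{\frac{x(2\sigma+x)}D}-\frac\nu2\biggr)mp=0\,.
\end{equation}
This cancellation is the reason for the definition of $x$. In the remaining terms we use
\[
\frac{\nu D}2=\frac{2x(2\sigma+x)}\nu\,,\qquad
\frac{6hx(u+w)}D=\frac{3x}y+\frac{3\nu^2hu}{2(2\sigma+x)}\,,\qquad
\frac{6\sigma+3x}y=\frac{6\sigma}z\,.
\]
The result is
\begin{equation}
\cL'\ge\sigma'\ln z+\frac{6\sigma}z+Q+S\,,
\label{raw}
\end{equation}
where
\begin{equation}
Q=\frac{\nu\theta^2}5-(\sigma+\nu'+x)\,\theta+\frac{2x(2\sigma+x)+x\nu'}\nu\,,\qquad
S=\sigma u-3\nu h+\frac{3\nu^2hu}{2(2\sigma+x)}\,.
\end{equation}

Write $(\cdot)_+$ for the positive part. Minimizing $Q$ first over $\theta$ and then over $x\ge0$ gives
\begin{equation}
\nu Q\ge-\tfrac54(\sigma+\nu')^2+\tfrac32x(\sigma-\nu')+\tfrac34x^2
\ge-\tfrac54(\sigma+\nu')^2-\tfrac34(\nu'-\sigma)_+^2\,.
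\end{equation}
In $S$ we set $u=2hy$, use $y\ge z$ and $y/(2\sigma+x)=z/2\sigma$, and minimize over $h\ge0$:
\begin{equation}
S\ge(2\sigma z-3\nu)\,h+\frac{3\nu^2z}{2\sigma}\,h^2\ge-\frac\sigma{6z}\Bigl(3-\frac{2\sigma z}\nu\Bigr)_+^2\,.
\end{equation}
We arrive at the comparison inequality
\begin{equation}
\cL'\ \ge\ \sigma'\ln z+\frac{\sigma^2}\nu\,j\Bigl(\frac{\sigma z}\nu\Bigr)
-\frac{5(\sigma+\nu')^2+3(\nu'-\sigma)_+^2}{4\nu}\,,
\label{comp}
\end{equation}
with
\begin{equation}
j(s)=\begin{cases}\dfrac9{2s}+2-\dfrac{2s}3\,,&0<s\le\frac32\,,\\[3mm] \dfrac6s\,,&s\ge\frac32\,.\end{cases}
\end{equation}
Two properties of $j$ will be used. First, $j(s)\ge9/(2s)$, so the second term on the right of \eqref{comp} is at least $9\sigma/(2z)$. Second, $j$ is a convex $C^1$ function of $\ln s$. Indeed, its second derivative with respect to $\ln s$ is $\frac9{2s}-\frac{2s}3>0$ on the first branch and $\frac6s$ on the second, and the first derivatives agree at $s=\frac32$.

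We will integrate \eqref{comp} from $\Phi=0$, with weights $\sigma=\Phi^6$ and $\nu=\mathcal O(\Phi^2)$. By \eqref{ir}, such weights give $\nu\theta\to0$ and $x\le\frac12\nu\sqrt D=\mathcal O(\Phi)$. It follows that $z\ge c\,\Phi^6$ near $\Phi=0$ for some $c>0$, and hence
\begin{equation}
\liminf_{\Phi\to0}\cL\ge0\,.
\label{L0}
\end{equation}

\subsection{Monotonicity formula}

The estimate of $S$ above loses too much to give the optimal coefficient in \eqref{efolds}. For the weights $\sigma=1$, $\nu=\Phi$ this loss can be removed by adding a bounded term to $\cL$. Define the scale invariant variables
\[
\hy=\frac y\Phi\,,\qquad \hh=\Phi^2h\,,\qquad \hu=\Phi u=2\hh\hy\,,\qquad \vt=\Phi\theta-5\,,
\]
and set
\begin{equation}
\cM=\cL\big|_{\sigma=1,\,\nu=\Phi}-\ln\Phi+\Omega\,,\qquad
\Omega=\min\Bigl\{\frac\hu4,\ \frac\hh2,\ 1\Bigr\}\in[0,1]\,.
\end{equation}
The function $\cM$ is locally Lipschitz. We now show that, for almost every $\Phi$,
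\begin{equation}
\Phi\,\cM'\ \ge\ 6\Bigl(\frac1\hy-1\Bigr)\,.
\label{mono}
\end{equation}

With these weights, \eqref{raw} reads $\Phi\cM'\ge6(1/\hy-1)+R$, where
\begin{equation}
R=\frac{\vt^2}5-x\vt+2x^2+\frac{3x}\hy+\hu-3\hh+\frac{3\hh\hu}{2(2+x)}+\Phi\Omega'\,.
\end{equation}
Since $\Phi^2D=4x(2+x)$, eqs.~\eqref{ueq} and \eqref{heq} give
\begin{equation}
\Phi\hu'\ge-(4+\vt)\hu+\frac{\hu^2}2-2x(2+x)+12\hh\,,\qquad
\Phi\hh'=2\hh-\frac{\hh\hu}2-\frac{x(2+x)}\hy\,.
\end{equation}
Wherever $\Omega$ is differentiable, its derivative equals that of a branch which attains the minimum. It is therefore enough to show that $R\ge0$ on each branch.

\medskip
\noindent\emph{Branch $\Omega=\hu/4$.} Here $\hu\le4$ and $\hy\le1$. The terms $\hu-3\hh$ cancel against terms in $\Phi\Omega'$. Dropping the positive term proportional to $\hh\hu$, we have
\[
R\ge\frac{\vt^2}5-\Bigl(x+\frac\hu4\Bigr)\vt+\frac32x^2+\Bigl(\frac3\hy-1\Bigr)x+\frac{\hu^2}8\,.
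\]
Minimize over $\vt$, and use $(3/\hy-1)x\ge2x\ge\frac12x\hu$. This gives
\[
R\ge\frac{x^2}4-\frac{x\hu}8+\frac{3\hu^2}{64}=\Bigl(\frac x2-\frac\hu8\Bigr)^2+\frac{\hu^2}{32}\ge0\,.
\]

\medskip
\noindent\emph{Branch $\Omega=\hh/2$.} Here $\hh\le2$ and $\hy\ge1$. Using $\frac15\vt^2-x\vt+2x^2\ge\frac34x^2$, we find
\[
R\ge\frac34x^2+\frac{4x-x^2}{2\hy}+2\hh(\hy-1)+\frac{\hh^2\hy}2\,\frac{4-x}{2+x}
\ge\frac{x^2}4+2\hh(\hy-1)+\frac{\hh^2\hy}2\,\frac{4-x}{2+x}\,.
\]
For $x\le4$ every term on the right is non-negative. For $x\ge4$ the last fraction exceeds $-1$, so
\[
R\ge4+(\hy-1)\Bigl(2\hh-\frac{\hh^2}2\Bigr)-\frac{\hh^2}2\ge2\,.
\]

\medskip
\noindent\emph{Branch $\Omega=1$.} Here $\hu\ge4$ and $\Omega'=0$. Drop $\hu$ and the positive quadratic form in $(\vt,x)$, and use $\hu^2/(2+x)\ge4\hu-4(2+x)$. Then
\[
R\ge\frac3{4\hy}\Bigl(4x-2\hu+\frac{\hu^2}{2+x}\Bigr)\ge\frac3{2\hy}\,(\hu-4)\ge0\,.
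\]
This proves \eqref{mono}.

\section{$D3$-brane inflation at an arbitrary point of the throat}

\subsection{The force}

Fix any point of the throat and rescale so that it lies at $\Phi=1$. On $(0,1)$ choose
\begin{equation}
\sigma=\Phi^6\,,\qquad \nu=\tfrac15\Phi^2(1-\Phi^5)\,.
\end{equation}
As $\Phi\to1$ we have $\nu\to0$ and $x\to0$, so $\cL\to\ln y(1)$. By \eqref{L0}, $\ln y(1)$ is at least the integral over $(0,1)$ of the right-hand side of \eqref{comp}. We estimate its three pieces.

Consider first the terms that depend on $z$. Together they form a convex function of $\ln z$. If $\Phi^5\ge\frac3{13}$, the point $z=\Phi$ has $\sigma z/\nu\ge\frac32$. On that branch of $j$ the function is $6\Phi^5\ln z+6\Phi^6/z$, which is stationary at $z=\Phi$. The global minimum is therefore $6\Phi^5(1+\ln\Phi)$. For any $\Phi$ we also have the weaker bound
\begin{equation}
6\Phi^5\ln z+\frac{9\Phi^6}{2z}\ge6\Phi^5\Bigl(1+\ln\Phi-\ln\frac43\Bigr)\,,
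\label{weak}
\end{equation}
which we use for $\Phi^5<\frac3{13}$. Since $\int_0^16\Phi^5(1+\ln\Phi)\,d\Phi=\frac56$ and $(3/13)^{1/5}<\frac34$, these terms contribute at least
\begin{equation}
\frac56-\Bigl(\frac3{13}\Bigr)^{6/5}\ln\frac43>\frac56-0.05\,.
\end{equation}

Next, $\sigma+\nu'=2\nu/\Phi$, so
\begin{equation}
\int_0^1\frac{5(\sigma+\nu')^2}{4\nu}\,d\Phi=\int_0^1(1-\Phi^5)\,d\Phi=\frac56\,.
\end{equation}

Finally, $\nu'-\sigma=\frac25\Phi(1-6\Phi^5)$ is positive only for $\Phi<a\equiv6^{-1/5}$, and $a<0.7$. In this range $(1-6\Phi^5)/(1-\Phi^5)\le1-5\Phi^5$, so
\begin{equation}
\begin{split}
\int_0^1\frac{3(\nu'-\sigma)_+^2}{4\nu}\,d\Phi&=\frac35\int_0^a\frac{(1-6\Phi^5)^2}{1-\Phi^5}\,d\Phi\\
&\le\frac35\int_0^a(1-11\Phi^5+30\Phi^{10})\,d\Phi=\frac35\cdot\frac{305}{396}\,a<0.324\,.
\end{split}
\end{equation}

Adding the three contributions gives $\ln y(1)>-0.374>\ln\frac23$. The point was arbitrary, so
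\begin{equation}
\hy>\tfrac23
\label{y23}
\end{equation}
throughout the throat. This is \eqref{force}.

\subsection{The number of e-folds}

In terms of $\hy$, the integral in \eqref{efolds} is
\begin{equation}
N=\frac32\ln\frac{\Phi_i}{\Phi_f}+\frac14\,I(\Phi_f,\Phi_i)\,,\qquad
I(\Phi_f,\Phi_i)\equiv\int_{\Phi_f}^{\Phi_i}6\Bigl(\frac1\hy-1\Bigr)\frac{d\Phi}\Phi\,.
\end{equation}
We must show that $I\le8$.

If $\hy>1$ on the whole interval, then $I\le0$. Otherwise, lower $\Phi_i$ to the largest point of the interval at which $\hy\le1$. This cannot decrease $I$, so we may assume $\hy(\Phi_i)\le1$. If $\Phi_i\le2\Phi_f$, then \eqref{y23} gives $I\le3\ln2$. It remains to treat the case $\Phi_m\equiv\frac12\Phi_i>\Phi_f$. By \eqref{mono},
\begin{equation}
I(\Phi_f,\Phi_i)\le\bigl[\cM(\Phi_m)+I(\Phi_m,\Phi_i)\bigr]-\cM(\Phi_f)\,.
\label{split}
\end{equation}

To bound the bracket, apply \eqref{comp} on $[\Phi_m,\Phi_i)$ with $\sigma=1$ and $\nu=\Phi_i-\Phi$. At $\Phi_m$ these weights equal the ones that define $\cM$. The last term of \eqref{comp} vanishes, so $\cL'\ge9/(2y)$. At the upper end, $\cL\to\ln y(\Phi_i)\le\ln\Phi_i$. Let $J=\int_{\Phi_m}^{\Phi_i}d\Phi/y$, which is at most $\frac32\ln2$ by \eqref{y23}. Since $\Omega\le1$,
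\[
\cM(\Phi_m)\le1+\ln2-\tfrac92J\,,\qquad I(\Phi_m,\Phi_i)=6J-6\ln2\,.
\]
The bracket in \eqref{split} is therefore at most $1-\frac{11}4\ln2$, which is negative.

To bound $\cM(\Phi_f)$, rescale so that $\Phi_f=1$, and apply \eqref{comp} on $(0,1]$ with $\sigma=\Phi^6$ and $\nu=\Phi^2$. At $\Phi=1$ these weights again equal the ones that define $\cM$. The last term of \eqref{comp} is $-(8+2\Phi^5+2\Phi^{10})$. Using \eqref{L0}, \eqref{weak} and $\Omega\ge0$, we obtain
\begin{equation}
\cM(\Phi_f)\ge\frac56-\ln\frac43-8-\frac13-\frac2{11}>-8\,.
\end{equation}
Hence $I<8$, which proves \eqref{efolds}.

The coefficient $\frac32$ cannot be lowered. Consider $AdS_5\times T^{1,1}$ of radius $\ell$ with de Sitter slices \cite{br}, which is a regular background of type (b). It has $e^A=\Hb\ell\sinh(r/\ell)$ and $q=4/\ell$, so that
\begin{equation}
\Phi=\Hb\ell^2\bigl(\cosh(r/\ell)-1\bigr)\,,\qquad \hy=\bigl(1+e^{-r/\ell}\bigr)^2\,.
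\end{equation}
At fixed $\Phi_f$, this gives $N=\frac32\ln(\Phi_i/\Phi_f)+\mathcal O(1)$ as $\Phi_i\to\infty$. The same example shows that the constant $\frac43$ in \eqref{force} cannot be raised above $2$.

\subsection{Absence of slow roll}

Suppose that $\eta\le\delta$ on $[\Phi_f,\Phi_i]$, with $0<\delta<\frac49$. No lower bound on $\eta$ is needed. Integrating $V''\le3\delta\Hb^2$ down from $\Phi_i$ and using \eqref{force}, we get
\begin{equation}
V'(\Phi)\ge\Hb^2\Bigl[\frac43\Phi_i-3\delta\,(\Phi_i-\Phi)\Bigr]\,.
\end{equation}
Therefore
\begin{equation}
N\le\int_0^{\Phi_i}\frac{3\,ds}{\frac43\Phi_i-3\delta s}=-\frac1\delta\ln\Bigl(1-\frac94\,\delta\Bigr)\,,
\end{equation}
which is \eqref{nogo}. The bound tends to $\frac94$ as $\delta\to0$, and for $\delta=\frac15$ it equals $5\ln\frac{20}{11}<3$. An inflection point may exist, but the potential there is too steep for the brane to stay near it.

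The integral $N$ also controls the exact motion in the two-derivative probe action. Let $v=-d\Phi/dt>0$, so that $dv/dt+3\Hb v=V'$. The inequality $s+1/s\ge2$ gives
\begin{equation}
\frac{3\Hb v}{V'}\ge2-\frac{V'}{3\Hb v}=1-\frac1{3\Hb}\frac{d\ln v}{dt}\,.
\end{equation}
Multiplying by $\Hb\,dt$ and integrating, we find $\Hb\,\Delta t\le N+\frac13\ln(v_f/v_i)$, where $v_i$ and $v_f$ are the initial and final speeds. The last term is negligible during slow roll.

\section{Conclusion}

We have shown that a $D3$-brane cannot sustain slow roll in any part of the de Sitter deformed resolved warped deformed conifold. This settles the question that \cite{buchel} left open about the bottom of the throat. It also covers the intermediate region, where the asymptotic result \eqref{old} does not apply. The bounds hold for all values of the Hubble scale and of the baryonic branch parameter, and more generally for every regular cohomogeneity-one throat. They are symmetric under $q\to-q$, $\beta\to-\beta$, so they apply to an anti-brane probe as well. For the other slow-roll parameter, \eqref{force} gives
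\begin{equation}
\epsilon\equiv\frac1{18M_{pl}^2}\Bigl(\frac{V'}{\Hb^2}\Bigr)^2>\frac8{81}\,\frac{\Phi^2}{M_{pl}^2}\,.
\end{equation}
This still allows $\epsilon$ to be small, so the obstruction lies in the duration of the flat region.

Our results are statements about classical supergravity with a probe brane and constant $\Hb$. They constrain every regular solution, and we have not addressed for which parameters such solutions exist. We do not claim that the constant $\frac43$ in \eqref{force} or the additive constant in \eqref{efolds} is optimal. The best constant in \eqref{force} lies between $\frac43$ and $2$.

The symmetry assumption cannot simply be dropped. When the potential depends on the angles, a light radial direction can be paid for by heavy angular ones. This happens in the $\mathcal N=2^*$ throat of \cite{bgh}. The inflection point and tip models of \cite{bdkm,pajer} also break the symmetry, by means of wrapped $D7$-branes. Our bounds show that some such ingredient is necessary. Within the probe description, a slow-roll model must either break the transitive symmetry of the base or use sources or corrections beyond smooth type IIB supergravity.

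\end{document}
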